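\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbf B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp conditions for Lipschitz regularity]{Sharp conditions for the Lipschitz regularity of almost-minimizers of Bernoulli-type functionals}
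\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
David, Engelstein, Smit Vega Garcia and Toro showed that almost minimizers of one-phase and two-phase Bernoulli functionals are Lipschitz when the coefficients are H\"older continuous and the gauge is a power. We prove the same conclusion for coefficients of Dini mean oscillation and gauges with a Dini square root, and show that neither condition can be relaxed to any non-Dini modulus. With one phase it is enough that the linear equation has Lipschitz estimates. With two phases we show that this is false, even for minimizers. The main tool is an elementary monotonicity formula obtained by doubling the variables.
\end{abstract}

\maketitle

\section{Introduction}

David and Toro \cite{DT} proved that almost minimizers of the functionals of Alt and Caffarelli \cite{AC} and of Alt, Caffarelli and Friedman \cite{ACF} are locally Lipschitz. David, Engelstein, Smit Vega Garcia and Toro \cite{DEST} extended this to
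\[
J(u)=\int_\Omega \langle A\nabla u,\nabla u\rangle+q_+^2\chi_{\{u>0\}}+q_-^2\chi_{\{u<0\}},
\]
with $q_\pm$ bounded and $A$ H\"older continuous. There $u$ is allowed to miss the minimum on a ball of radius $r$ by $\omega(r)r^n$, with the gauge $\omega(r)=\kappa r^\alpha$. The possibility of using Dini gauges is raised in the introduction of \cite{DT}. Our purpose is to find out how far the assumptions on $A$ and $\omega$ can be weakened.

Several related results are known. De Silva and Savin \cite{DS} gave a different proof in the one-phase case, and Trey \cite{Tr} treated vectorial quasi-minimizers with H\"older coefficients. For measurable $A$, dos Prazeres and Teixeira \cite{PT} proved linear growth from the free boundary in the one-phase minimization problem. In periodic media, large scale Lipschitz estimates are due to Feldman \cite{Fe} for one-phase almost minimizers and to Abedin and Feldman \cite{AF} for two-phase minimizers. Recently De Philippis, Hirsch and Nahon \cite{DHN} obtained optimal regularity for minimizers of a wide class of constant coefficient Bernoulli problems; they note that their method does not seem to cover two phases with $q_+\ne q_-$. For the linear equation $\dv(A\nabla h)=0$, Dong and Kim \cite{DK} showed that Dini mean oscillation of $A$ gives $C^1$ solutions.

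We prove three results. The first is an inequality (Theorem \ref{T:main}) which holds for every measurable elliptic $A$, all bounded $q_\pm$, and every $u\in H^1(B(x,R))$. Let $a(x,s)$ be the $L^1$ mean oscillation of $A$ on $B(x,s)$, and let $s^n\eps(x,s)^2$ be the amount by which $u$ fails to minimize $J$ on that ball. Then, for $0<r<R$,
\[
\Big(\fint_{B(x,r)}|\nabla u|^2\Big)^{\frac12}\le C\,e^{C\int_r^R a(x,s)\frac{ds}s}\bigg[\Big(\fint_{B(x,R)}|\nabla u|^2\Big)^{\frac12}+\max_\pm\|q_\pm\|_\infty+\int_r^R\eps(x,s)\frac{ds}s\bigg],
\]
where $C$ depends only on the dimension and the ellipticity. In particular (Theorem \ref{T:lip}), one-phase and two-phase almost minimizers are locally Lipschitz when $A$ has Dini mean oscillation and
\begin{equation}\label{gauge}
\int_0^1\sqrt{\omega(s)}\,\frac{ds}s<\infty .
\end{equation}

Second, this is sharp. Given two moduli of continuity $\mu_1,\mu_2$, the almost minimizers with gauge $\mu_2^2$ are locally Lipschitz for all $A$ with modulus $\mu_1$ if and only if both moduli are Dini (Theorem \ref{T:sharp}).

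The examples which show this come from the linear theory. It is therefore natural to ask whether the free boundary costs anything at all: if $A$-harmonic functions satisfy Lipschitz estimates, must almost minimizers with \eqref{gauge} be Lipschitz? Our third result answers this question. With one phase the answer is yes, for any measurable $A$ (Theorem \ref{T:one}). With two phases it is no (Theorem \ref{T:counter}). For every non-Dini modulus and every $n\ge2$ there is an $A$ with that modulus such that all $A$-harmonic functions are $C^1$ and obey the scale invariant gradient estimate, while $\int\langle A\nabla u,\nabla u\rangle+\chi_{\{u>0\}}$ has a minimizer which is not Lipschitz.

The two-phase proofs in \cite{DT,DEST} perturb the monotonicity formula of \cite{ACF}, which rests on the Friedland--Hayman inequality \cite{FH}. Versions of that formula for H\"older and double Dini coefficients appear in \cite{Ca} and \cite{MP}. We use instead a weighted $L^2$ norm of $u^+(x)u^-(y)$ on balls of $\R^{2n}$. The four images of this function under the rotation $(x,y)\mapsto(y,-x)$ combine into an even function with mean zero, and monotonicity then follows from a spectral gap. The gap is stable under $L^1$ perturbations of the coefficients, and this is why only mean oscillations enter. The same argument gives a short proof of the Friedland--Hayman inequality (Remark \ref{R:FH}).

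\begin{remark}
Several ingredients are borrowed. The alternative between a bounded gradient and a large mean value comes from \cite{DT,DEST}. Condition \eqref{gauge} is known from the theory of almost minimizers without free boundary \cite{DGG}. Rotating pairs of points is a familiar device for Gaussian inequalities \cite{Pi}. The linear example in Section \ref{S:sharp} is of the type found in \cite{JMV}, and the reduction of a linear equation to a dynamical system in Section \ref{S:counter} is an idea of Maz'ya and McOwen \cite{MM}. The only results we use without proof are classical linear estimates \cite{GT}.
\end{remark}

Section \ref{S:prelim} contains the definitions and two comparison lemmas. Section \ref{S:est} sets up a stopping time argument, which settles the one-phase problem in Section \ref{S:one}. The monotonicity formula is proved in Section \ref{S:mono} and applied to two phases in Section \ref{S:two}. The examples are in Sections \ref{S:sharp} and \ref{S:counter}.

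\section{Preliminaries}\label{S:prelim}

Let $\Omega\subset\R^n$ be open, $n\ge2$. Let $A$ be a measurable field of symmetric matrices with $\lambda|\xi|^2\le\langle A\xi,\xi\rangle\le\Lambda|\xi|^2$, where $0<\lambda\le\Lambda$. Let $q_\pm\in L^\infty(\Omega)$ and $Q=\max_\pm\|q_\pm\|_\infty$. For a ball $B\subset\Omega$ set
\[
D_B(v)=\int_B\langle A\nabla v,\nabla v\rangle,\qquad J_B(v)=D_B(v)+\int_B q_+^2\chi_{\{v>0\}}+q_-^2\chi_{\{v<0\}} .
\]
A competitor for $u$ in $B$ is a function $v$ with $v-u\in H^1_0(B)$. The \emph{deficit} of $u$ on $B=B(x,r)$ is the number $\eps(x,r)\ge0$ given by
\[
r^n\eps(x,r)^2=J_B(u)-\inf\{J_B(v): v\text{ is a competitor for $u$ in }B\}.
\]

\begin{defn}
Let $\omega\ge0$ be nondecreasing. A function $u\in H^1_{\rm loc}(\Omega)$ is an \emph{$\omega$-almost minimizer} if
\begin{equation}\label{am}
J_B(u)\le(1+\omega(r))J_B(v)+\omega(r)r^n
\end{equation}
for all $B=B(x,r)$ with $\overline B\subset\Omega$ and all competitors $v$. It is a \emph{minimizer} if this holds with $\omega=0$. The \emph{one-phase} case is the case $u\ge0$, $q_-=0$.
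\end{defn}

This includes the additive and the multiplicative almost minimizers of \cite{DEST}. Our examples will satisfy the stronger, additive, condition $\eps(x,r)^2\le\omega(r)$.

\medskip
\noindent{\bf Notation.} We write $v^\pm=\max(\pm v,0)$, denote by $v_{x,s}$ the mean of $v$ on $B(x,s)$, and set
\[
M(v,x,s)=\Big(\fint_{B(x,s)}|\nabla v|^2\Big)^{\frac12},\quad N(v,x,s)=\frac1s\Big(\fint_{B(x,s)}v^2\Big)^{\frac12},\quad a(x,s)=\fint_{B(x,s)}|A-A_{x,s}| .
\]
We omit $x$ when $x=0$, and omit $v$ when $v=u$. Matrices carry the operator norm. In Sections \ref{S:prelim}--\ref{S:two}, constants depend only on $n,\lambda,\Lambda$ unless stated otherwise, and we divide $J$ by $\Lambda$ so as to have $\Lambda=1$.

Weak solutions of $\dv(A\nabla h)=0$ are called $A$-harmonic. We use freely the inequalities of Caccioppoli and Harnack, the local boundedness of nonnegative subsolutions, and the De Giorgi--Nash estimate: for some $\gamma\in(0,1/2)$ and all $h$ which are $A$-harmonic in $B_s$,
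\begin{equation}\label{DGN}
\rho M(h,\rho)\le C(\rho/s)^{2\gamma}\,sM(h,s),\qquad 0<\rho\le s .
\end{equation}

\begin{defn}\label{D:L}
Let $L\ge1$. We say that $A$ has the \emph{Lipschitz property} at $x$ on $[r,R]$, with constant $L$, if $M(h,x,\rho)\le L\,M(h,x,s)$ whenever $r\le\rho\le s\le R$ and $h\in H^1(B(x,s))$ is $A$-harmonic. It has the Lipschitz property \emph{in $\Omega$} if this holds, with a single $L$, whenever $B(x,R)\subset\Omega$ and $0<r<R$.
\end{defn}

The latter is equivalent to the usual estimate $\|\nabla h\|_{L^\infty(B(x,s/2))}\le L'M(h,x,s)$.

\subsection{Two competitors}

Let $h^s$ be the $A$-harmonic competitor for $u$ in $B_s$, and define the \emph{Dirichlet deficit} $d(s)\ge0$ by
\[
s^nd(s)^2=D_{B_s}(u)-D_{B_s}(h^s)=D_{B_s}(u-h^s).
\]
The inequalities of Poincar\'e and Caccioppoli give
\begin{equation}\label{basic}
M(u-h^s,s)+N(u-h^s,s)\le Cd(s)\le CM(s),\qquad M(s/2)\le C\big(N(s)+d(s)\big).
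\end{equation}
A competitor can be extended by $u$ to a larger ball, so $s^n\eps(s)^2$ and $s^nd(s)^2$ are nondecreasing. Thus, if $\phi$ is any of $\eps,d,a,M$, then $\phi(s)\le C\phi(t)$ for $s\le t\le2s$, and
\begin{equation}\label{sum}
\phi(s)\le C\int_s^{2s}\phi(t)\frac{dt}t .
\end{equation}

\begin{lemma}\label{L:harm}
For $u\in H^1(B_s)$ we have $d(s)\le\eps(s)+CQ\min\{1,\,sM(s)/|u_s|\}$, where the minimum is $1$ if $u_s=0$.
\end{lemma}

\begin{proof}
Comparison with $h^s$ gives $s^nd(s)^2\le s^n\eps(s)^2+Q^2|Z|$, where $Z=B_s\cap\{\sgn u\ne\sgn h^s\}$. On $Z$, one of $|u-u_s|$ and $|h^s-u_s|$ is at least $|u_s|$. Both functions have $L^2$ mean at most $CsM(s)$, so Chebyshev's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{L:sub}
For $u\in H^1(B_s)$ there are subsolutions $f_\pm\in H^1(B_s)$ of $\dv(A\nabla\,\cdot)$ such that $0\le f_\pm\le u^\pm$ and $N(u^\pm-f_\pm,s)\le C\eps(s)$.
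\end{lemma}

\begin{proof}
Write $D=D_{B_s}$. Let $f_\pm$ be the unique minimizer of $D$ on the closed convex set $\{f\in u^\pm+H^1_0(B_s):f\le u^\pm\}$. Its positive part lies in this set, so $f_\pm\ge0$. Downward variations show that $f_\pm$ is a subsolution, and the variational inequality gives $D(u^\pm-f_\pm)\le D(u^\pm)-D(f_\pm)$.

The competitor $v=f_+-f_-$ satisfies $v^\pm=f_\pm$, so $\{\pm v>0\}\subset\{\pm u>0\}$. Hence
\[
D(u^+-f_+)+D(u^--f_-)\le D(u)-D(v)\le J_{B_s}(u)-J_{B_s}(v)\le s^n\eps(s)^2 .
\]
Now apply Poincar\'e's inequality.
\end{proof}

\subsection{From deficits to gauges}

\begin{lemma}\label{L:gron}
Let $u$ be an $\omega$-almost minimizer and $\overline B(x_0,2R)\subset\Omega$. Suppose that for some $C_1\ge1$,
\[
M(x,r)\le C_1\Big(M(x,R)+Q+\int_r^R\eps(x,s)\frac{ds}s\Big)\quad\text{for all }x\in B(x_0,R),\ 0<r<R .
\]
Then
\[
\|\nabla u\|_{L^\infty(B(x_0,R))}\le CC_1\exp\Big(CC_1\int_0^R\sqrt{\omega(s)}\frac{ds}s\Big)\big(M(x_0,2R)+Q+1\big).
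\]
\end{lemma}

\begin{proof}
Take the infimum over $v$ in \eqref{am}. Since this infimum is at most $J_B(u)$, we get $\eps(x,s)\le C\sqrt{\omega(s)}\,(M(x,s)+Q+1)$. Apply Gronwall's lemma to $M(x,r)+Q+1$ and let $r\to0$ at the Lebesgue points of $|\nabla u|^2$.
\end{proof}

\section{Estimates at scales where one phase dominates}\label{S:est}

In this section we fix $0<r<R$ and $u\in H^1(B_R)$, and assume that $A$ has the Lipschitz property at $0$ on $[r,R]$ with constant $L$. Set
\[
K=Q+\int_r^R\eps(s)\frac{ds}s .
\]
By Lemma \ref{L:harm} and \eqref{sum},
\begin{equation}\label{dK}
d(s)\le CK\qquad\text{for }r\le s\le R/2 .
\end{equation}

\begin{lemma}\label{L:tele}
For $r\le s\le R$ we have $M(r)\le CL\big(M(s)+\int_r^sd(t)\frac{dt}t\big)$.
\end{lemma}

\begin{proof}
Let $t_j=2^{-j}s$ and $h_j=h^{t_j}$, and let $m$ be the last index with $t_m\ge r$. For $j<m$ the function $h_{j+1}-h_j$ is $A$-harmonic in $B_{t_{j+1}}$, so
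\[
M(h_{j+1}-h_j,t_m)\le LM(h_{j+1}-h_j,t_{j+1})\le CLd(t_j).
\]
Also $M(h_0,t_m)\le CLM(s)$ and $M(u-h_m,t_m)\le Cd(t_m)$. Therefore
\[
M(r)\le CM(t_m)\le CL\Big(M(s)+\sum_{j=0}^md(t_j)\Big).
\]
Use \eqref{basic} for $j=0$ and \eqref{sum} for $j\ge1$.
\end{proof}

\begin{lemma}\label{L:morrey}
For $r\le\rho\le\rho'\le s\le R/2$,
\[
\rho'M(\rho')+|u_\rho-u_{\rho'}|\le C(\rho'/s)^\gamma\, s\,(M(s)+K).
\]
\end{lemma}

\begin{proof}
Put $\phi(t)=tM(t)$. For $r\le t\le s$ and $0<\theta<1$, comparison with $h^t$, \eqref{DGN} and \eqref{dK} give $\phi(\theta t)\le C\theta^{2\gamma}\phi(t)+C\theta^{1-n/2}tK$. Fix $\theta$ with $C\theta^{2\gamma}\le\theta^\gamma$ and iterate to get the bound for $\phi(\rho')$. The bound for the means follows by summing $|u_t-u_{t'}|\le C\phi(t')$, valid for $t'/2\le t\le t'$, over dyadic scales.
\end{proof}

Let $s_j=2^{-j}R$. Given $T>0$, the \emph{stopping index} is the smallest $k\ge3$ such that $s_k\ge r$ and $N(s_k)\ge T$, if there is one.

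\begin{lemma}\label{L:stop}
There is $\delta_0=\delta_0(n,\lambda,\Lambda)\in(0,1)$ with the following property. Let $T>0$ satisfy $M(R)+K\le\delta_0T$. Suppose that there is no stopping index, or that the stopping index $k$ satisfies
\begin{equation}\label{onesided}
\min_\pm N(u^\pm,4s_k)\le\delta_0T .
\end{equation}
Then $M(r)\le CLT$.
\end{lemma}

\begin{proof}
We have $M(s_j)\le CT$ for $j\le3$. By \eqref{basic} and \eqref{dK}, the same holds if $j>3$, $s_j\ge r$ and $N(s_{j-1})<T$. This proves the lemma when there is no stopping index. Otherwise $s=s_k$ satisfies
\[
r\le s\le R/8,\qquad M(s)\le CT,\qquad N(s)\ge T,
\]
with $C$ independent of $\delta_0$. By symmetry we may assume that $N(u^-,4s)\le\delta_0T$.

Let $h=h^{4s}$. By \eqref{basic} and \eqref{dK}, $N(u-h,4s)\le C\delta_0T$, and hence $N(h^-,4s)\le C\delta_0T$. Since $h^-$ is a subsolution, $h+C\delta_0Ts\ge0$ on $B_{2s}$. If $\delta_0$ is small, this nonnegative solution has $L^2$ mean at least $Ts/2$ on $B_s$. Harnack's inequality then gives, again for small $\delta_0$,
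\[
h\ge3c_1Ts\quad\text{on }B_s,
\]
where $c_1>0$ does not depend on $\delta_0$.

By Lemma \ref{L:morrey} we can fix $\theta\in(0,1)$, independent of $\delta_0$, such that $|u_\rho-u_{\theta s}|\le c_1Ts$ whenever $r\le\rho\le\theta s$. For $\theta s\le\rho\le s$ we have
\[
u_\rho\ge3c_1Ts-C\theta^{-n/2}\delta_0Ts\ge2c_1Ts,
\]
by a last choice of $\delta_0$. Thus $u_\rho\ge c_1Ts$ for all $\rho\in[r,s]$. Lemmas \ref{L:harm} and \ref{L:morrey} now improve \eqref{dK} to
\[
d(\rho)\le\eps(\rho)+CQ(\rho/s)^\gamma,\qquad r\le\rho\le s .
\]
So $\int_r^sd(\rho)\frac{d\rho}\rho\le CK$, and Lemma \ref{L:tele} yields $M(r)\le CLT$.
\end{proof}

\section{Lipschitz regularity for the one-phase problem}\label{S:one}

\begin{theorem}\label{T:one}
Suppose that $A$ has the Lipschitz property in $\Omega$ with constant $L$. If $B(x,R)\subset\Omega$ and $u\in H^1(B(x,R))$ is nonnegative, then
\begin{equation}\label{oneest}
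M(x,r)\le CL\Big(M(x,R)+Q+\int_r^R\eps(x,s)\frac{ds}s\Big),\qquad0<r<R .
\end{equation}
In particular, one-phase $\omega$-almost minimizers are locally Lipschitz if \eqref{gauge} holds.

Conversely, if for some $q_+$ and $L$ the estimate \eqref{oneest} holds for all one-phase minimizers in all balls $B(x,R)\subset\Omega$, then $A$ has the Lipschitz property in $\Omega$.
\end{theorem}

The converse uses a lemma which we will need again in Section \ref{S:sharp}.

\begin{lemma}\label{L:lift}
There is $C_2=C_2(n,\lambda)$ such that if $w\in H^1(B_R)$ and $w>C_2QR$, then on each ball $B\subset B_R$ the deficit of $w$ is at most its Dirichlet deficit.
\end{lemma}

\begin{proof}
Let $h$ be the $A$-harmonic competitor for $w$ in $B$, so that $h\ge C_2QR$. For any competitor $v$,
\[
J_B(w)-J_B(v)\le D_B(w)-D_B(h)-D_B(v-h)+Q^2|B\cap\{v\le0\}| .
\]
The last term is at most $(C_2R)^{-2}\int_B|v-h|^2$, which is at most $D_B(v-h)$ if $C_2$ is large.
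\end{proof}

\begin{proof}[Proof of Theorem \ref{T:one}]
Since $u^-=0$, condition \eqref{onesided} always holds. Lemma \ref{L:stop}, applied with any $T>(M(R)+K)/\delta_0$, gives \eqref{oneest}, and Lemma \ref{L:gron} gives the Lipschitz bound.

For the converse let $h$ be $A$-harmonic in $B(x,s)$; it is bounded on $B(x,s/2)$. By Lemma \ref{L:lift}, for each $t>0$ there is a constant $c$ such that $th+c$ is a positive minimizer in $B(x,s/2)$. Apply \eqref{oneest} to it, divide by $t$, and let $t\to\infty$. This gives $M(h,x,\rho)\le CLM(h,x,s)$ for $\rho<s/2$. The remaining radii are trivial.
\end{proof}

\section{Almost monotonicity}\label{S:mono}

\subsection{A spectral gap}

Let $\BB$ be the unit ball of $\R^m$, where $m\in\{n,2n\}$, and let $\eta(z)=1-|z|^2$. In this subsection integrals are over $\BB$, orthogonality refers to $L^2(\BB,\eta\,dz)$, and $\cP_j$ is the space of polynomials of degree at most $j$.

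\begin{lemma}\label{L:gap}
Let $k\in\{1,2\}$, let $b:\BB\to[\lambda/2,1]$ be measurable, and let $\Theta\in H^1(\BB)$ be orthogonal to $\cP_{k-1}$. Then
\[
\int b|\nabla\Theta|^2\eta^2\ge\Big(4k-C\int(1-b)\Big)\int\Theta^2\eta .
\]
\end{lemma}

\begin{proof}
Set $\mathcal LP=-\eta\Delta P+4z\cdot\nabla P$. For a polynomial $P$ and $w\in H^1(\BB)$, integration by parts gives
\begin{equation}\label{ibp}
\int\langle\nabla P,\nabla w\rangle\eta^2=\int(\mathcal LP)\,w\,\eta .
\end{equation}
Thus $\mathcal L$ is symmetric. It preserves each $\cP_j$, hence also $\cP_j\cap\cP_{j-1}^\perp$. If an eigenfunction in the latter space has eigenvalue $\mu$, its part $H\ne0$ of degree $j$ satisfies $|z|^2\Delta H=(\mu-4j)H$. The operator $|z|^2\Delta$ has nonnegative eigenvalues on homogeneous polynomials. Indeed, these are spanned by the $|z|^{2i}Y$ with $Y$ harmonic and homogeneous of some degree $l$, on which it acts as multiplication by $2i(2i+2l+m-2)$. So $\mu\ge4j$.

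By \eqref{ibp}, orthogonal projection onto any $\cP_i$ does not increase $\int|\nabla w|^2\eta^2$. Since polynomials are dense in $L^2(\BB,\eta\,dz)$, it follows that
\begin{equation}\label{gap}
\int|\nabla w|^2\eta^2\ge4j\int w^2\eta\qquad\text{if }w\in H^1(\BB)\text{ is orthogonal to }\cP_{j-1}.
\end{equation}

Fix an integer $j\ge4k/\lambda$ and write $\Theta=P+w$, where $P$ is the projection of $\Theta$ onto $\cP_{j-1}$. By Young's inequality,
\[
b|\nabla\Theta|^2\ge|\nabla P|^2+2\langle\nabla P,\nabla w\rangle+\tfrac\lambda4|\nabla w|^2-C(1-b)|\nabla P|^2 .
\]
Multiply by $\eta^2$ and integrate. The second term vanishes by \eqref{ibp}. By \eqref{gap}, the first and third give at least $4k\int(P^2+w^2)\eta=4k\int\Theta^2\eta$. Finally $\|\nabla P\|_\infty^2\le C\int\Theta^2\eta$, because $\cP_{j-1}$ is finite dimensional.
\end{proof}

\begin{lemma}\label{L:growth}
Let $k\in\{1,2\}$. Let $V_j\in H^1(\BB)\cap L^\infty(\BB)$ be finitely many functions, and let $\cA_j$ be fields of symmetric matrices with eigenvalues in $[\lambda,1/\lambda]$, such that
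\begin{equation}\label{test}
\int\langle\cA_j\nabla V_j,\nabla(V_j\eta^2)\rangle\le0\qquad\text{for each }j.
\end{equation}
Suppose that $\Theta\in H^1(\BB)$ is orthogonal to $\cP_{k-1}$ and that $\Theta^2=\sum_jV_j^2$. Then, with $e=\max_j|\cA_j-I|$,
\[
\int\big(z\cdot\nabla(\Theta^2)-2k\Theta^2\big)\eta\ge-C\|\Theta\|_\infty^2\int e .
\]
\end{lemma}

\begin{proof}
Let $G=(\sum_j|\nabla V_j|^2)^{1/2}$. Then $|\nabla\Theta|=\big|\nabla|\Theta|\big|\le G$. Summing \eqref{test} and using $\nabla(\eta^2)=-4\eta z$, we get
\[
\int\max(\lambda,1-e)\,G^2\eta^2\le4\sum_j\int V_j\langle\cA_j\nabla V_j,z\rangle\eta\le2\int z\cdot\nabla(\Theta^2)\,\eta+4\|\Theta\|_\infty\int eG\eta .
\]
The last term is at most $\frac{\lambda^2}2\int eG^2\eta^2+C\|\Theta\|^2_\infty\int e$. Since $e\le1/\lambda$, the function $b=\max(\lambda,1-e)-\lambda^2e/2$ takes values in $[\lambda/2,1]$, and $1-b\le2e$. We have shown that
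\[
\int b|\nabla\Theta|^2\eta^2\le2\int z\cdot\nabla(\Theta^2)\,\eta+C\|\Theta\|_\infty^2\int e ,
\]
and Lemma \ref{L:gap} completes the proof.
\end{proof}

\subsection{The monotone quantities}

Recall that $A_s$ is the mean of $A$ on $B_s$. Define
\begin{align*}
\Phi(f,g,s)&=\frac1{s^4}\int_{\R^n}\!\int_{\R^n}\big(1-\langle A_s^{-1}x,x\rangle-\langle A_s^{-1}y,y\rangle\big)^+f(sx)^2g(sy)^2\,dx\,dy,\\
\Psi(h,s)&=\frac1{s^2}\min_{c\in\R}\int_{\R^n}\big(1-\langle A_s^{-1}x,x\rangle\big)^+(h(sx)-c)^2\,dx .
\end{align*}
Fix an integer $l$ such that $\kappa=2^{-l}\le\sqrt\lambda/2$. Since $\Lambda=1$, the weights vanish unless $x,y\in B_1$, and they are at least $1/2$ when $x,y\in B_\kappa$. Hence
\begin{equation}\label{Phicomp}
C^{-1}N(f,\kappa s)^2N(g,\kappa s)^2\le\Phi(f,g,s)\le CN(f,s)^2N(g,s)^2,
\end{equation}
and, if $h$ is $A$-harmonic,
\begin{equation}\label{Psicomp}
C^{-1}M(h,\kappa s/2)^2\le\Psi(h,s)\le CM(h,s)^2 .
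\end{equation}

\begin{theorem}\label{T:mono}
If $f,g\in H^1(B_{2s})$ are nonnegative subsolutions with $fg=0$, then
\begin{equation}\label{mono2}
\Phi(f,g,s/2)\le\Phi(f,g,s)+Ca(s)N(f,2s)^2N(g,2s)^2 .
\end{equation}
If $h\in H^1(B_{2s})$ is $A$-harmonic, then
\begin{equation}\label{mono1}
\Psi(h,s/2)\le\Psi(h,s)+Ca(s)M(h,2s)^2 .
\end{equation}
\end{theorem}

\begin{proof}
By scaling and homogeneity we may assume that $s=1$ and $N(f,2)=N(g,2)=M(h,2)=1$. Then $f$, $g$ and the oscillation of $h$ are bounded by $C$ on $B_1$.

We have $|A_{1/2}-A_1|\le Ca(1)$, and the weights are Lipschitz functions of the matrix. So replacing $A_{1/2}$ by $A_1$ in $\Phi(f,g,1/2)$ and $\Psi(h,1/2)$ costs at most $Ca(1)$. Next substitute $A_1^{1/2}x$ for $x$, and likewise for $y$. This maps $B_1$ into itself and turns both weights into $\eta^+$. It replaces $A$ by
\[
\tilde A(x)=A_1^{-1/2}A(A_1^{1/2}x)A_1^{-1/2},
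\]
which has eigenvalues in $[\lambda,1/\lambda]$ and satisfies $\int_{B_1}|\tilde A-I|\le Ca(1)$. We keep the names $f,g,h$. It now suffices to show that the absolutely continuous functions
\[
\phi(\rho)=\rho^{-4}\int_{\BB}f(\rho x)^2g(\rho y)^2\,\eta\,dx\,dy,\qquad\psi(\rho)=\rho^{-2}\int_{B_1}(h(\rho x)-c_\rho)^2\,\eta\,dx
\]
have derivatives at least $-Ca(1)$ on $[1/2,1]$. Here $\BB\subset\R^{2n}$, and $c_\rho$ is the $\eta$-weighted mean of $h(\rho\,\cdot)$.

For $\psi$, let $\Theta=h(\rho\,\cdot)-c_\rho$. It is orthogonal to the constants, so the derivative of $c_\rho$ does not contribute and $\rho^3\psi'(\rho)=\int(x\cdot\nabla(\Theta^2)-2\Theta^2)\eta$. Apply Lemma \ref{L:growth} with $k=1$ and the single function $V_0=\Theta$.

For $\phi$, write $F=f(\rho\,\cdot)$, $G=g(\rho\,\cdot)$, $z=(x,y)$ and $V_0(z)=F(x)G(y)$. Let $\cA_0(z)$ be block diagonal with blocks $\tilde A(\rho x)$ and $\tilde A(\rho y)$. Test the inequality for $F$ with $F\,(\eta^+)^2$ at fixed $y$, do the same for $G$ at fixed $x$, and integrate against $G^2dy$ and $F^2dx$ respectively. The sum of the results is \eqref{test} for $V_0$.

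Let $\cR(x,y)=(y,-x)$ and $V_j=V_0\circ\cR^j$. Explicitly,
\[
V_0=F(x)G(y),\quad V_1=F(y)G(-x),\quad V_2=F(-x)G(-y),\quad V_3=F(-y)G(x).
\]
Since $\cR$ is orthogonal, $V_j$ satisfies \eqref{test} with $\cA_j=\cR^{-j}(\cA_0\circ\cR^j)\cR^j$, and $\int e\le Ca(1)$. Since $FG=0$,
\[
V_0V_1=V_1V_2=V_2V_3=V_3V_0=0 .
\]
Therefore the $H^1$ function
\[
\Theta=(V_0^2+V_2^2)^{1/2}-(V_1^2+V_3^2)^{1/2}
\]
satisfies $\Theta^2=\sum_{j=0}^3V_j^2$. Moreover $\Theta\circ\cR=-\Theta$. So $\Theta$ is orthogonal to the constants, and it is even because $\cR^2=-I$. Thus $\Theta$ is orthogonal to $\cP_1$, and Lemma \ref{L:growth} with $k=2$ gives
\[
4\rho^5\phi'(\rho)=4\int\big(z\cdot\nabla(V_0^2)-4V_0^2\big)\eta=\int\big(z\cdot\nabla(\Theta^2)-4\Theta^2\big)\eta\ge-Ca(1).\qedhere
\]
\end{proof}

\begin{remark}\label{R:FH}
When $A=I$ the proof shows that $\Phi(f,g,s)$ is nondecreasing in $s$. If $f$ and $g$ are nonzero and homogeneous of degrees $\alpha$ and $\beta$, then $\Phi=cs^{2(\alpha+\beta-2)}$ with $c>0$. Hence $\alpha+\beta\ge2$, which is the Friedland--Hayman inequality.
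\end{remark}

\begin{corollary}\label{C:lin}
There is $\delta_1=\delta_1(n,\lambda,\Lambda)>0$ such that if $\int_r^Ra(s)\frac{ds}s\le\delta_1$, then $A$ has the Lipschitz property at $0$ on $[r,R]$ with $L\le C$.
\end{corollary}

\begin{proof}
Let $h$ be $A$-harmonic in $B_s$, $r\le s\le R$. Let $t_j=2^{-j}s$ and $X=\max\{M(h,t_j)^2:j\ge0,\ t_j\ge r\}$. For $j\ge1$ with $t_j\ge r$, \eqref{Psicomp}, \eqref{mono1} and \eqref{sum} give
\[
M(h,t_{j+l+1})^2\le C\Psi(h,t_j)\le C\Psi(h,t_1)+CX\sum_{1\le i<j}a(t_i)\le CM(h,s)^2+C\delta_1X .
\]
Also $M(h,t_j)\le CM(h,s)$ for $j\le l+1$. Hence $X\le CM(h,s)^2$ if $\delta_1$ is small.
\end{proof}

\section{Lipschitz regularity for the two-phase problem}\label{S:two}

\begin{theorem}\label{T:main}
There is $C=C(n,\lambda,\Lambda)$ such that whenever $B(x,R)\subset\Omega$, $u\in H^1(B(x,R))$ and $0<r<R$,
\[
M(x,r)\le C\exp\Big(C\int_r^Ra(x,s)\frac{ds}s\Big)\Big(M(x,R)+Q+\int_r^R\eps(x,s)\frac{ds}s\Big).
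\]
\end{theorem}

\begin{proof}
Take $x=0$ and write $\Phi(s)=\Phi(u^+,u^-,s)$. We first claim that for $2s\le R$,
\begin{equation}\label{monou}
\Phi(s/2)\le\Phi(s)+Ca(s)N(2s)^4+C\eps(2s)N(2s)^3 .
\end{equation}
Let $f_\pm$ be given by Lemma \ref{L:sub} on $B_{2s}$; note that $f_+f_-=0$. Since $0\le(u^\pm)^2-f_\pm^2\le2u^\pm(u^\pm-f_\pm)$, the Cauchy--Schwarz inequality gives
\[
0\le\Phi(\rho)-\Phi(f_+,f_-,\rho)\le C\eps(2s)N(2s)^3\qquad\text{for }\rho\in\{s/2,s\}.
\]
So \eqref{monou} follows from \eqref{mono2}.

Assume for now that $\int_r^Ra(s)\frac{ds}s\le\delta$, where $\delta\le\min(\delta_0,\delta_1)$ will be chosen small. By Corollary \ref{C:lin}, Section \ref{S:est} applies with $L\le C$. Let $T>(M(R)+K)/\delta$. We show that the stopping index $k$, if it exists, satisfies \eqref{onesided}.

One of $u^+$ and $u^-$ is at most $|u-u_s|$ on $B_s$, so $\min_\pm N(u^\pm,s)\le CM(s)$. In particular
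\begin{equation}\label{start}
\min_\pm N(u^\pm,s_j)\le C\delta T\qquad\text{for }0\le j\le l+4 .
\end{equation}
This gives \eqref{onesided} when $k\le l+6$ and $\delta$ is small.

Now let $k>l+6$, and recall that $N(s_j)<T$ for $3\le j<k$. By \eqref{Phicomp} and \eqref{start}, $\Phi(s_4)\le C\delta^2T^4$. Summing \eqref{monou} and using \eqref{sum},
\[
\Phi(s_{k-l-2})\le\Phi(s_4)+C\sum_{j=4}^{k-l-3}\big(a(s_j)T^4+\eps(s_{j-1})T^3\big)\le C\delta T^4 .
\]
Since $\kappa s_{k-l-2}=4s_k$, \eqref{Phicomp} gives $\min_\pm N(u^\pm,4s_k)\le C\delta^{1/4}T$. So \eqref{onesided} holds once $\delta=\delta(n,\lambda,\Lambda)$ is small enough. Lemma \ref{L:stop} then yields $M(r)\le C(M(R)+K)$.

In general, cut $[r,R]$ into at most $1+\delta^{-1}\int_r^Ra(s)\frac{ds}s$ intervals, on each of which the integral of $a(s)/s$ is at most $\delta$. Put $X(s)=M(s)+Q+\int_r^s\eps(t)\frac{dt}t$. We have just proved that $X(r')\le CX(R')$ for each of these intervals $[r',R']$. Chaining these inequalities proves the theorem.
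\end{proof}

Combining this with Lemma \ref{L:gron} gives the extension of the main theorems of \cite{DEST}.

\begin{theorem}\label{T:lip}
Let $u$ be an $\omega$-almost minimizer in $\Omega$, with one or two phases. Suppose that $\overline B(x_0,2R)\subset\Omega$ and
\[
\sup_{x\in B(x_0,R)}\int_0^R\Big(a(x,s)+\sqrt{\omega(s)}\Big)\frac{ds}s\le H<\infty .
\]
Then $u$ is Lipschitz on $B(x_0,R)$, and
\[
\|\nabla u\|_{L^\infty(B(x_0,R))}\le C(n,\lambda,\Lambda,H)\big(M(x_0,2R)+Q+1\big).
\]
\end{theorem}

The hypothesis on $A$ holds if $A$ has Dini mean oscillation, that is, if $\int_0\sup_xa(x,s)\frac{ds}s<\infty$, and in particular if $A$ is Dini continuous.

\begin{remark}
Both theorems extend to the vectorial functional $\sum_iD_B(u_i)+\int_Bq^2\chi_{\{U\ne0\}}$, $U=(u_1,\dots,u_p)$, with constants that also depend on $p$. If only $u_i$ varies, this functional equals $J_B(u_i)$ up to a constant, with $q_\pm=q\chi_{\{u_j=0\text{ for all }j\ne i\}}$. So one can apply Theorem \ref{T:main} to each component, sum, and argue as in Lemma \ref{L:gron}.
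\end{remark}

\section{Necessity of the Dini conditions}\label{S:sharp}

A \emph{modulus} is a continuous nondecreasing function $\mu$ on $[0,\infty)$ such that $\mu(0)=0$ and $\mu(r)/r$ is nonincreasing. We say that $A$ \emph{has modulus} $\mu$ if $|A(x)-A(y)|\le\mu(|x-y|)$. In the last two sections $n\ge2$, $\Omega=B_1$, and $\mu$ is any modulus with
\[
\int_0^1\mu(r)\frac{dr}r=\infty .
\]
All the matrices below satisfy $\frac12I\le A\le2I$.

\begin{theorem}\label{T:sharp}
Let $q_\pm\in L^\infty(B_1)$ be arbitrary.
\begin{enumerate}
\item[(a)] For $A=I$ there is a positive $u\in H^1(B_1)$ with $\eps(x,r)\le\mu(r)$ on all balls in $B_1$ which is not Lipschitz near $0$. In particular $u$ is a $\mu^2$-almost minimizer.
\item[(b)] There are an $A$ with modulus $\mu$ and a positive minimizer which is not Lipschitz near $0$.
\end{enumerate}
\end{theorem}

We begin by regularizing $\mu$. For $t\ge0$ let $\sigma_0(t)=\min\{\mu(e^{-t}),(1+t)^{-1}\}$. It is positive and nonincreasing, and $e^t\sigma_0(t)$ is nondecreasing. Also $\int_0^\infty\sigma_0=\infty$. This is clear if $\sigma_0(t)=\mu(e^{-t})$ for all large $t$, and otherwise $\int_{t/2}^t\sigma_0\ge t/(2+2t)$ for arbitrarily large $t$.

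Fix $0\le\varphi\in C_c^\infty(0,1)$ with integral $1$. For a small $\delta>0$ and $\tau_0\ge1$, set
\[
\sigma(t)=\delta\int_0^1\sigma_0(t+s)\varphi(s)\,ds,\qquad\tau(t)=\tau_0+\int_0^t\sigma .
\]
Then $\delta\sigma_0/e\le\sigma\le\delta\sigma_0$, and $|\sigma^{(j)}(t)|\le C_j\delta(\sigma_0(t)-\sigma_0(t+1))$ for $j\ge1$. Hence
\begin{equation}\label{sigma}
\sigma'\le0,\qquad|\sigma^{(j)}|\le C_j\sigma,\qquad\int_0^\infty|\sigma'|+|\sigma''|\le C,\qquad\lim_{t\to\infty}\tau(t)=\infty .
\end{equation}
We regard $\sigma$ and $\tau$ as functions on $B_1\setminus\{0\}$ through $t=\log(1/|x|)$. If $E$ is locally Lipschitz on $B_1\setminus\{0\}$ and $E(0)=0$, then
\begin{equation}\label{modulus}
|E|+|x||\nabla E|\le C\sigma\quad\Longrightarrow\quad|E(x)-E(y)|\le C'\delta\,\mu(|x-y|).
\end{equation}
To see this, use the gradient bound when $|x-y|\le|x|/2$ and the bound on $|E|$ otherwise.

\begin{proof}[Proof of Theorem \ref{T:sharp}]
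The function $w=x_1\tau$ is bounded, belongs to $H^1(B_1)$, and is not Lipschitz near $0$. In both parts $u$ is $w$ plus a large constant. By Lemma \ref{L:lift} we only have to estimate the Dirichlet deficit of $w$.

(a) Let $B=B(x,r)\subset B_1$. Since affine functions are harmonic, the Dirichlet deficit on $B$ is at most $C(\fint_B|\nabla w-p|^2)^{1/2}$ for any $p\in\R^n$. If $|x|\ge2r$, the bound $|D^2w(y)|\le C\delta\mu(|y|)/|y|$ shows that $\nabla w$ oscillates by at most $C\delta\mu(r)$ on $B$. Otherwise $B\subset B_\rho$ with $\rho=\min(1,3r)$, and on $B_\rho$
\[
|\nabla w(y)-\tau(\log(1/\rho))e_1|\le C\delta\mu(r)\big(1+\log(\rho/|y|)\big).
\]
In both cases the deficit is at most $C\delta\mu(r)\le\mu(r)$.

(b) Let
\[
A=I+\frac{\sigma'-n\sigma}{(n-1)\tau}\Big(I-\frac{x\otimes x}{|x|^2}\Big).
\]
By \eqref{modulus}, $A$ has modulus $\mu$ if $\delta$ is small. Separation of variables shows that $w$ is $A$-harmonic in $B_1\setminus\{0\}$. Since a point has zero capacity, $w$ is $A$-harmonic in $B_1$.
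\end{proof}

\section{Linear estimates do not suffice for two phases}\label{S:counter}

\begin{theorem}\label{T:counter}
Let $n\ge2$ and let $\mu$ be a modulus with $\int_0^1\mu(r)\frac{dr}r=\infty$. There is an $A$ on $B_1\subset\R^n$, with modulus $\mu$, such that:
\begin{enumerate}
\item[(i)] $A$ has the Lipschitz property in $B_1$, and every $A$-harmonic function on an open subset of $B_1$ is $C^1$;
\item[(ii)] the functional $\int\langle A\nabla u,\nabla u\rangle+\chi_{\{u>0\}}$ has a minimizer in $B_1$ which is not Lipschitz near $0$.
\end{enumerate}
\end{theorem}

The free boundary will be $\{x_2=0\}$, and the slope of $u$ will be about $\sqrt\tau$. The jump of $\nabla u$ is slightly larger on one side of the origin than on the other. This imbalance keeps $\nabla u$ vertical from one scale to the next. The gradient of an $A$-harmonic function has no such jump and tilts, and we choose $a_{11}$ so that a tilted gradient decays.

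We take $n=2$ until the last subsection. Let $\theta$ be the polar angle and $\nabla^\perp=(-\p_2,\p_1)$. We write $\cO(\rho)$ for a function which is smooth on each half $\{\pm x_2\ge0\}$ of $B_1\setminus\{0\}$ and which is bounded, together with each of its derivatives in $(t,\theta)$, by a constant times $\rho(t)$. The constants do not depend on $\delta$, $\tau_0$, or the parameter $b$ introduced below. We write $\cO_b$ when they may depend on $b$. The operators $x_i\p_j$ preserve these classes. We will choose $b$ first, and then take $\delta$ small and $\tau_0$ large.

\subsection{The construction}

Set
\[
T_-=\tau,\qquad T_+=\tau+1+\pi\sigma\cos\theta,\qquad\ell_\pm=\tfrac12\log T_\pm ,
\]
so that $|x|\nabla\ell_\pm=\cO(\sigma/\tau)$. The fields
\begin{equation}\label{F}
F_\pm=\nabla^\perp\big(x_1\sqrt{T_\pm}\big)=\sqrt{T_\pm}\,\big(e_2+x_1\nabla^\perp\ell_\pm\big)
\end{equation}
belong to $L^2(B_1)$ and are divergence free in all of $B_1$. Let $f_\pm=\sqrt{T_\pm}(1+x_1\p_1\ell_\pm)$ be their second components. Since $f_\pm^2=\p_1(x_1T_\pm)+\cO(\sigma^2)$,
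\[
\alpha:=f_+^2-f_-^2=1+\pi\p_1(x_1\sigma\cos\theta)+\cO(\sigma^2).
\]
From now on $T,\ell,F,f$ stand for $T_\pm,\ell_\pm,F_\pm,f_\pm$ on $\{\pm x_2\ge0\}$. Define
\[
u=x_2\,f\,\frac{1+b\sigma\sin\theta}{\alpha}.
\]
Then $u\in H^1(B_1)$, $u$ has the sign of $x_2$, and $u(0,x_2)/x_2\to\infty$ as $x_2\to0$. So $u$ is not Lipschitz near $0$. Put
\[
\beta=b\sigma\sin\theta-\pi\p_1(x_1\sigma\cos\theta),\qquad\Xi=x_2(\beta+x_1\p_1\ell).
\]
Note that $\beta$ is odd under $x\mapsto-x$. We have $u=\sqrt T\,(x_2+\Xi+x_2\cO_b(\sigma^2))$, and therefore
\begin{equation}\label{gradu}
\nabla u=\sqrt T\,\big(e_2+x_2\nabla\ell+\nabla\Xi+\cO_b(\sigma^2)\big).
\end{equation}

Define the symmetric matrix $A=(a_{ij})$ by $A(0)=I$ and
\[
a_{11}=1-\sigma(2\cos2\theta+6\sin2\theta),\qquad A\nabla u=F .
\]
Since $\p_2u>0$, the second condition determines first $a_{12}$ and then $a_{22}$. By \eqref{F} and \eqref{gradu}, $E=A-I$ is $\cO_b(\sigma)$ and
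\begin{equation}\label{Ee2}
Ee_2=x_1\nabla^\perp\ell-x_2\nabla\ell-\nabla\Xi+\cO_b(\sigma^2).
\end{equation}
On the line $x_2=0$ we have $F_\pm=(0,f_\pm)$, because $T_\pm$ is even in $x_2$, and the one-sided gradients of $u$ are $(0,f_\pm/\alpha)$. So $a_{12}=0$ and $a_{22}=\alpha$ from both sides, and $A$ is locally Lipschitz on $B_1\setminus\{0\}$. By \eqref{modulus}, $A$ has modulus $\mu$ when $\delta$ is small.

\subsection{Minimality}

Let $G=\langle A^{-1}F_+,F_+\rangle-\langle A^{-1}F_-,F_-\rangle$. We claim that $b$ can be chosen so that
\begin{equation}\label{calib}
x_2\,(G-1)\ge0\qquad\text{in }B_1\setminus\{0\}.
\end{equation}
By \eqref{F}, $F_+\otimes F_+-F_-\otimes F_-=e_2\otimes e_2+\cO(\sigma)$. Hence $G=1-E_{22}+\cO(\sigma)+\cO_b(\sigma^2)$, and \eqref{Ee2} gives
\[
G-1=b\,\p_2(x_2\sigma\sin\theta)+Z=b\sin\theta\,\big(\sigma(2-\sin^2\theta)-\sigma'\sin^2\theta\big)+Z,
\]
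with $Z=\cO(\sigma)+\cO_b(\sigma^2)$. The last parenthesis is at least $\sigma$. On $x_2=0$ we have $G=(f_+^2-f_-^2)/\alpha=1$, so $Z=0$ there. Integrating $\p_\theta Z$ we find $|Z|\le(C+C_b\delta)\sigma|\sin\theta|$, with $C$ absolute. So \eqref{calib} holds for $b=C+1$ and $\delta$ small. This fixes $b$.

Let $v$ be a competitor for $u$ in $B_1$. Apply $\langle A\xi,\xi\rangle\ge2\langle X,\xi\rangle-\langle A^{-1}X,X\rangle$ to $\xi=\nabla v$, with $X=F_+$ on $\{v>0\}$ and $X=F_-$ on $\{v\le0\}$. Almost everywhere we get
\[
\langle A\nabla v,\nabla v\rangle+\chi_{\{v>0\}}\ge2\langle F_+,\nabla v^+\rangle-2\langle F_-,\nabla v^-\rangle-\langle A^{-1}F_-,F_-\rangle+\min(0,1-G).
\]
For $v=u$ equality holds, by \eqref{calib} and because $A\nabla u=F$. The integral of the right side does not depend on $v$, since $\dv F_\pm=0$ and $v^\pm-u^\pm\in H^1_0(B_1)$. Thus $u$ is a minimizer, which proves (ii) for $n=2$.

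\subsection{The averaged matrix}

The behavior of $A$-harmonic functions at $0$ is governed by
\[
S(t)=\fint_0^{2\pi}\Big(2\frac{x\otimes x}{|x|^2}-I\Big)E(x)\,d\theta,\qquad|x|=e^{-t}.
\]
Let $\nu=\sigma^2+|\sigma'|+|\sigma''|+\sigma/\tau^2$. Then $\int_0^\infty\nu\le C$, by \eqref{sigma} and because $\sigma\le(1+t)^{-1}$ and $\tau'=\sigma$.

\begin{lemma}\label{L:S}
With constants independent of $\delta$ and $\tau_0$,
\[
Se_1=-\sigma\,(1,3)+O(\sigma/\tau+\nu),\qquad Se_2=\frac\sigma{2\tau}\,(1,1)+O(\nu).
\]
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\mathbb C$, so that $Se_j=\fint e^{2i\theta}\,\overline{Ee_j}\,d\theta$. We use \eqref{Ee2}. Since $|x|\nabla\ell=e^{i\theta}(-\ell_t+i\ell_\theta)$, we have
\[
x_1\nabla^\perp\ell-x_2\nabla\ell=i(x_1+ix_2)\nabla\ell=e^{2i\theta}(-\ell_\theta-i\ell_t).
\]
This contributes $\fint(-\ell_\theta+i\ell_t)\,d\theta$ to $Se_2$, the derivatives being taken on each half circle. Now $\ell_t=\sigma/(2\tau)+O(\nu)$, and since $\ell_-$ is radial,
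\[
-\fint\ell_\theta\,d\theta=\frac{\ell_+(t,0)-\ell_+(t,\pi)}{2\pi}=\frac1{4\pi}\log\frac{\tau+1+\pi\sigma}{\tau+1-\pi\sigma}=\frac\sigma{2\tau}+O(\nu).
\]
Next write $\Xi=|x|\,\xi(t,\theta)$, so that $\nabla\Xi=e^{i\theta}(\xi-\xi_t+i\xi_\theta)$. The function $\xi$ is continuous in $\theta$, so we may integrate by parts:
\[
\fint e^{2i\theta}\,\overline{\nabla\Xi}\,d\theta=\fint e^{i\theta}(\xi-\xi_t-i\xi_\theta)\,d\theta=-\fint e^{i\theta}\xi_t\,d\theta .
\]
Both $\beta$ and $x_1\p_1T$ are combinations of $\sigma$ and $\sigma'$ with coefficients depending only on $\theta$. Hence $\xi_t=O(\nu)$, and the formula for $Se_2$ follows.

By \eqref{Ee2}, $a_{12}=-\p_1(x_2\beta)+O(\sigma/\tau+\sigma^2)$. The first term is odd, so its average against $e^{2i\theta}$ is zero. Finally $\fint e^{2i\theta}(a_{11}-1)\,d\theta=-\sigma(1+3i)$.
\end{proof}

\subsection{The linear equation}

\begin{lemma}\label{L:linear}
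Let $0<\rho_0\le1/2$. Suppose that $\dv(A\nabla h)=g_0$ in the disc $B_{2\rho_0}$, with $\osc h\le\rho_0$ and $|g_0|\le1/\rho_0$. Then $|\nabla h(x)|\le\zeta(|x|)$ for $0<|x|\le\rho_0/2$. Here $\zeta$ does not depend on $h$ or $g_0$, $\zeta(0+)=0$, and $\zeta\le C$ with $C$ independent of $\rho_0$.
\end{lemma}

\begin{proof}
Rescale to $\rho_0=1$. This translates $\sigma,\tau,\nu$ and $S$ in $t$. We keep their names, and we still have Lemma \ref{L:S}, $\sigma\le\delta/(1+t)$, $\tau\ge\tau_0$ and $\int_0^\infty\nu\le C$. Let
\[
m(t)=1+\sup\big\{\rho^{-1}\osc_{B_{2\rho}}h:\ e^{-t}\le\rho\le1\big\},
\]
which is nondecreasing, with $m(0)\le2$. We use three classical facts. Since $|E|\le C\delta$ is small, the interior $C^{1/2}$ estimate holds, and so
\begin{equation}\label{m1}
m(s)\le Ce^{(s-t)/2}m(t)\qquad\text{for }s\ge t .
\end{equation}
Since $|x||\nabla E|\le C$, the Schauder estimate gives, for $|x|=e^{-t}\le1$,
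\begin{equation}\label{m2}
|\nabla h(x)|+|x|^{1/2}[\nabla h]_{C^{1/2}(B(x,|x|/4))}\le Cm(t).
\end{equation}
By the maximum principle, $\osc_{B_{2\rho}}h\le\osc_{\p B_{2\rho}}h+C\rho^2$, and so
\begin{equation}\label{m3}
m(t)\le C+C\sup\{|\nabla h(x)|:e^{-t}\le|x|\le1\}.
\end{equation}

Let $g=\chi_{B_1}E\nabla h$. Then $|g(y)|\le Cm(s)/(1+s)$ for $|y|=e^{-s}<1$, with a corresponding H\"older bound from \eqref{m2} when $|y|\le1/2$. Let $\Gamma=\frac1{2\pi}\log|x|$ and $h_0=h+\sum_j\p_j\Gamma*g_j$. Then $\Delta h_0=g_0$ in $B_1$ and $\|\nabla h_0\|_{L^2(B_1)}\le C$, so $\|\nabla h_0\|_{C^{1/2}(B_{1/2})}\le C$. Define
\[
p(t)=\nabla h_0(0)-\int_{|y|>e^{-t}}D^2\Gamma(y)g(y)\,dy .
\]
For $|x|=e^{-t}\le1/2$ we compare $p(t)$ with $\nabla h(x)=\nabla h_0(x)-(D^2\Gamma*g)(x)$. On $\{|y|>2|x|\}$ use $|D^2\Gamma(x-y)-D^2\Gamma(y)|\le C|x||y|^{-3}$. On $B(x,|x|/4)$ use the H\"older bound for $g$ and the cancellation of the kernel. On the remaining region the kernels are at most $C|x|^{-2}$. With \eqref{m1} this gives
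\begin{equation}\label{close}
|\nabla h(x)-p(t)|\le Ce^{-t/2}+C\frac{m(t)}{1+t}+C\int_0^\infty e^{-|s-t|}\frac{m(s)}{1+s}\,ds\le C\frac{m(t)}{1+t}.
\end{equation}
The same bound is trivial for $1/2<|x|\le1$.

Insert \eqref{close} in \eqref{m3}. The error is absorbed for $t$ beyond a fixed constant, and is bounded by \eqref{m1} before that. Thus
\begin{equation}\label{m4}
m(t)\le C+C\sup_{[0,t]}|p| .
\end{equation}
Since $-D^2\Gamma(y)=\frac1{2\pi|y|^2}\big(2\frac{y\otimes y}{|y|^2}-I\big)$, differentiating $p$ and using \eqref{close} gives
\[
p'=Sp+O\big(m(t)(1+t)^{-2}\big).
\]

Put $w=p_2-3p_1$, $Y=(p_1^2+w^2)^{1/2}$, $\tilde\nu=\nu+(1+t)^{-2}$, and $\mathcal E(t)=\tilde\nu(t)(1+\sup_{[0,t]}Y)$. By Lemma \ref{L:S} and \eqref{m4},
\[
p_1'=-\sigma p_1+O\Big(\frac\sigma\tau(|p_1|+|w|)+\mathcal E\Big),\qquad w'=-\frac\sigma\tau w+O\Big(\frac\sigma\tau|p_1|+\mathcal E\Big).
\]
We now fix $\tau_0$ so large that
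\[
YY'\le-\sigma p_1^2-\frac\sigma\tau w^2+C\frac\sigma\tau\big(p_1^2+|p_1w|\big)+C\mathcal EY\le-\frac\sigma{2\tau}Y^2+C\mathcal EY .
\]
Since $Y(0)\le C$ and $\int_0^\infty\tilde\nu\le C$, Gronwall's lemma gives $Y\le C$. Then $(\sqrt\tau\,Y)'\le C\sqrt\tau\,\tilde\nu$ almost everywhere, so
\[
Y(t)\le C\sqrt{\frac{\tau(0)}{\tau(t)}}+C\int_0^t\sqrt{\frac{\tau(s)}{\tau(t)}}\,\tilde\nu(s)\,ds .
\]
The right side is bounded and tends to $0$ by dominated convergence. The lemma follows from \eqref{m4} and \eqref{close}.
\end{proof}

\subsection{End of the proof of Theorem \ref{T:counter}}

For general $n$ write $x=(x',x'')\in\R^2\times\R^{n-2}$. Use the block diagonal matrix $A(x')\oplus I$, the function $u(x')$, and the fields $(F_\pm(x'),0)$. The proof of (ii) is unchanged.

For (i), let $z=(0,z'')$ and let $h$ be $A$-harmonic in $B(z,4\rho_0)\subset B_1$, with $M(h,z,4\rho_0)\le1$. Since $A$ does not depend on $x''$, all the $x''$-derivatives of $h$ are $A$-harmonic. By the Caccioppoli and De Giorgi--Nash estimates they are continuous, and on $B(z,3\rho_0)$
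\[
\osc h\le C\rho_0,\qquad|\nabla_{x''}h|\le C,\qquad|\Delta_{x''}h|\le C/\rho_0 .
\]
So Lemma \ref{L:linear} applies to a fixed multiple of each slice $h(\cdot,x'')$ with $|x''-z''|<\rho_0$, the right side coming from $-\Delta_{x''}h$. (If $n=2$ there is one slice and $g_0=0$.) Hence $|\nabla h|\le C$ on $B(z,\rho_0/2)$, and $\nabla_{x'}h\to0$ uniformly there as $x'\to0$. Away from $\{x'=0\}$ the matrix is locally Lipschitz and Schauder theory applies. Thus all $A$-harmonic functions are $C^1$.

Finally let $h$ be $A$-harmonic in $B(y,s)\subset B_1$. Then $|\nabla h(y)|\le CM(h,y,s)$. If $|y'|\ge s/20$ this is the Schauder estimate on $B(y,s/40)$, where $|\nabla A|\le C/s$. Otherwise it follows from the previous paragraph with $z=(0,y'')$ and $\rho_0=s/8$. Applying this on the balls $B(y,s/2)$, $y\in B(x,s/2)$, gives the Lipschitz property. \qed

\end{document}
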